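\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\Large\bf Third-order formula for the $\pi^+\pi^-$ atom lifetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $\pi^0\pi^0$ decay width of an arbitrary $nS$ level of the $\pi^+\pi^-$
atom is calculated in QCD with photons through third order in isospin
breaking, counted relative to the Deser formula. This is the first order at
which radiation photons contribute. The result is a closed expression in
terms of infrared-finite $\pi\pi$ scattering data at threshold.
\end{abstract}

\vspace*{.6cm}
The DIRAC collaboration at CERN has measured the lifetime of the
$\pi^+\pi^-$ atom (pionium) and has extracted the difference of the $S$-wave
$\pi\pi$ scattering lengths to $4\%$~\cite{DIRAC}. Chiral theory predicts
$a_0-a_2=0.265\pm0.004$~\cite{CGL}. The comparison rests on a relation
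between the width of a bound state and a scattering amplitude. One would like
to know how far this relation can be carried in field theory, and whether it
survives when the atom is allowed to emit and reabsorb photons.

The lowest-order relation goes back to Ref.~\cite{DE}. For the level $nS$ it
reads
\begin{equation}\label{deser}
\Gamma_n=\frac{2\alpha^3}{9n^3}\,p_n^*\,(a_0-a_2)^2 ,
\end{equation}
where $p_n^*$ is the momentum of the neutral pions. We write $M$ for the
charged pion mass and $\Delta=M^2-M_{\pi^0}^2$. The parameters $\alpha$,
$(m_d-m_u)^2$ and $\Delta/M^2$ are counted as $O(\delta)$, and logarithms are
ignored in all order estimates. The width (\ref{deser}) is then
$O(\delta^{7/2})$.

The first-order corrections were studied with relativistic two-body equations
in Ref.~\cite{JS} and, in the Bethe-Salpeter approach, by Lyubovitskij,
Lipartia and Rusetsky~\cite{LLR}. Nonrelativistic effective
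theory~\cite{GG,ES} later gave the complete first-order result~\cite{GG},
\begin{equation}\label{nlo}
\Gamma_1=\frac29\,\alpha^3p_1^*{\cal A}^2\Bigl[1+\frac{\Delta}{9M^2}(a_0+2a_2)^2
-\frac{2\alpha}{3}(\ln\alpha-1)(2a_0+a_2)\Bigr],
\end{equation}
where ${\cal A}=a_0-a_2+O(\delta)$ is the regular real part of the on-shell
charge-exchange amplitude at threshold. It was extended to all $n$ in
Ref.~\cite{SC}; see Ref.~\cite{REV} for a review and Ref.~\cite{HR} for a
recent application of the method. To our knowledge, the published
field-theoretical formulae stop at this order, apart from the separate effect
of electron loops~\cite{VP}. Higher powers of the scattering length are known
in potential theory~\cite{TR}. Third-order corrections to the wave function
at the origin are known for quarkonium, in terms of subtracted short-distance
coefficients~\cite{BKS,BKP}.

In the present work we obtain $\Gamma_n$ through relative order $\delta^3$,
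that is, through $O(\delta^{13/2})$. The result is Eq.~(\ref{final}). As in
Ref.~\cite{GG}, the underlying theory is QCD with photons and without
electrons, the $\pi^0$ is treated as stable, and the remainder is controlled
by effective-theory power counting. The method is to compare the level with
the scattering state of zero energy, so that all unknown short-distance
constants cancel. It combines the quantum defect of Seaton~\cite{SE} with the
idea of normalized differences familiar from hydrogen~\cite{ZW}.

We first specify the scattering data. Let $s=4(M^2+q^2)$ and
$p^*=(\Delta+q^2)^{1/2}$. Let $\sigma_\varepsilon$ be the cross section of
$\pi^+\pi^-\to\pi^0\pi^0$ with undetected photons of energy up to
$\varepsilon$. Let $S_0$ be the elastic $S$-wave element of the $S$-matrix,
with the Coulomb phase and the virtual photons below $\varepsilon$ removed.
For $q\to0$ with $\varepsilon=q^4/M^3$ we shall find finite limits
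$P_0=\lim q^2\sigma_\varepsilon/\pi$ and $e^{2\pi i\tau}=\lim S_0$. Put
\begin{equation}\label{data}
t={\rm Re}\,\tau,\qquad P=1-e^{-4\pi\,{\rm Im}\,\tau},\qquad
w=-\frac{P_0}{4\pi P}\,\ln(1-P).
\end{equation}
Here $P$ is the total $S$-wave absorption probability. It includes charge
exchange, annihilation into hard photons and radiative capture. One has
$t=O(\delta)$ and $w=O(\delta^{3/2})$. Two slopes, $\beta$ and $\zeta$, will
be defined below.

From now on lengths are measured in units of $2/(\alpha M)$ and energies in
units of $\alpha^2M/2$, so that $\sqrt s=2M+\alpha^2ME/2$. The unperturbed
Hamiltonian is $h={\bf p}^2/2-1/r$, with radial $S$- and $P$-wave parts $h_0$
and $h_1$. We use the known spin-independent Hamiltonian of two opposite
charges through order $M\alpha^5$~\cite{H5}. The perturbation consists of four
pieces:\\
\hspace*{.5cm}1. Contact interactions. They contain the strong interaction,
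the coupling to $\pi^0\pi^0$, the charge radii and all effects of hard
photons.\\
\hspace*{.5cm}2. The Breit interaction,
\[
V_B=-\alpha^2\Bigl[\frac{{\bf p}^4}{32}
+\frac18\,p^i\Bigl(\frac{\delta^{ij}}{r}+\frac{r^ir^j}{r^3}\Bigr)p^j\Bigr].
\]
\hspace*{.5cm}3. The Araki-Sucher potential due to soft photons,
$V_S=-7\alpha^3/(24\pi r^3)$.\\
\hspace*{.5cm}4. The emission and reabsorption of a dipole photon,
\[
\Sigma(E)=\frac{2\alpha^3}{3\pi}\int_0^\Lambda d\omega\,\omega\,
p^i\,\frac{1}{E-h-\omega+i0}\,p^i ,
\]
where powers of the cutoff $\Lambda$ are dropped.

Nothing else contributes at our accuracy. The omitted long-range terms are
$O(\alpha^4)$ in these units. Each $S$-wave contact insertion costs a factor
$\alpha$, and each pair of derivatives in it a further $\alpha^2$. A $P$-wave
contact inside $\Sigma$ is suppressed by another $\alpha^3$. Soft-photon loops
around a contact vertex are scaleless, because the external momenta can be
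routed into the vertex along pion lines, which are static in this
region~\cite{BS}. The remaining scale, $\Delta$, enters only through the
$\pi^0\pi^0$ loop. One photon cannot span this loop, since $\pi^0\pi^0\gamma$
is odd under charge conjugation while the $S$ levels are even. Two photons,
with energies $\omega$ up to $\Delta/M$, cost
$\alpha^2\omega^2/M^2=O(\delta^4)$.

Let $f$ and $g$ be the solutions of $(h_0-E)u=0$ with
\[
f=r-r^2+\cdots,\qquad g=1-2r(\ln2r+2\gamma-1)+O(r^2\ln r),
\]
where $\gamma$ is Euler's constant. They are entire in $E$, and
$gf'-fg'=1$. For $E=-1/(2\nu^2)$ the decaying solution is the Whittaker
function
\begin{gather}
W=\Gamma(1-\nu)\,W_{\nu,1/2}(2r/\nu)=g-2H(\nu)f,\nonumber\\
H=\psi(1-\nu)-\ln\nu+\frac1{2\nu}=\pi\cot\pi\nu+\chi(\nu),\qquad
\chi=\psi(\nu)-\ln\nu+\frac{1}{2\nu}.\label{H}
\end{gather}
Above threshold $\nu=i\eta$, the wave $W$ is outgoing, and
${\rm Im}\,H=-\pi/(1-e^{-2\pi\eta})$.

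Summed to all orders, the contact interactions impose the boundary condition
$u\propto f+zg/2$ at the origin. Elimination of the neutral channel gives
\[
z=K_{11}+\frac{ip^*K_{12}^2}{1-ip^*K_{22}} .
\]
The $K_{ij}$ are power series in $q^2/M^2$. Their imaginary parts, of relative
order $\alpha^2$, describe annihilation into hard photons. The part of
${\rm Im}\,z$ that belongs to the final state $\pi^0\pi^0$ is
${\rm Im}_0z=p^*|K_{12}/(1-ip^*K_{22})|^2$. Hence
\begin{equation}\label{z}
{\rm Re}\,z={\rm Re}\,z(0)+\zeta\,\frac{q^2}{M^2},\qquad
{\rm Im}_0z={\rm Im}_0z(0)\,\frac{p^*}{\sqrt\Delta}
\Bigl(1+\beta_\Lambda\frac{q^2}{M^2}\Bigr),
\end{equation}
with ${\rm Re}\,z$ and $\zeta$ of order $\delta$, ${\rm Im}_0z$ of order
$\delta^{3/2}$, and $\beta_\Lambda=O(1)$. The largest omitted effect is the
energy dependence of a term of relative size $\alpha^2p^*/M$. In the atom it
is $O(\delta^{7/2})$.

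The small-$r$ expansions of $f$ and $g$ have coefficients polynomial in $E$.
An ultraviolet divergence of a matrix element in the state $f+yg/2$ is
therefore polynomial in $E$ and at most quadratic in $y$. We call such terms
local. They amount to a real change of the basis $(f,g)$ with unit
determinant, which redefines $z$ and preserves the flux. Since $z$ will be
eliminated in favour of scattering data, local terms need not be computed.
They only have to be treated in the same way on both sides of the threshold.

The Breit interaction can now be absorbed, by a reduction of the kind used in
Ref.~\cite{MY}. In the $S$-wave and for $r>0$, the second operator in $V_B$
equals $\{{\bf p}^2,1/r\}/8$. Substituting ${\bf p}^2=2(h_0+1/r)$, we find, up
to $O(\alpha^4)$,
\[
h_0+V_B-E=(1-\alpha^2X)\Bigl[h_0-E-\alpha^2\Bigl(\frac{E^2}{8}
+\frac{3E}{4r}+\frac{5}{8r^2}\Bigr)\Bigr](1-\alpha^2X),
\]
where $X=E/8+(h_0-E)/16+3/(8r)$. The outer factors only redefine the wave
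function. The $1/r^2$ term is the Coulomb potential translated by
$5\alpha^2/8$. Undoing the translation produces local terms and multiplies
$S_0$ by a pure phase that tends to unity at threshold. What remains is the
Coulomb equation with charge $1+3\alpha^2E/4$ and energy $E+\alpha^2E^2/8$.
Thus $V_B$ is taken into account by using the relativistic parameter~\cite{TO}
\begin{equation}\label{nu}
\nu=\frac{\alpha(s-2M^2)}{\sqrt{s(4M^2-s)}},\qquad\mbox{or}\qquad
E=-\frac{1}{2\nu^2}+\frac{11\alpha^2}{32\nu^4}+O(\alpha^4).
\end{equation}

The rest, $V=V_S+\Sigma$, is needed to first order. The perturbed solution
obeys $(Wu'-W'u)'=2WVu$. Integrating from the origin, we obtain the Jost
function
\begin{equation}\label{jost}
{\cal F}=1+zH+2\langle W|V|f+zg/2\rangle .
\end{equation}
Radial matrix elements are written without complex conjugation. The levels are
the zeros of ${\cal F}$. With $y=-1/H(\nu)$ and $u=-W/(2H)=f+yg/2$, they
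satisfy
\begin{equation}\label{pole}
y=z(E)-\Phi,\qquad \Phi=4\langle u|V|u\rangle=\Phi^0_n+y\,\Phi^1_n+O(\delta^5).
\end{equation}
Above threshold, $S_0=\bar{\cal F}/{\cal F}$, where $\bar{\cal F}$ is built
from the incoming wave. The flux that enters the neutral channel gives
\begin{equation}\label{sigma}
\frac{q^2\sigma_\varepsilon}{\pi}=
\frac{4\pi\,Z\;{\rm Im}_0z}{(1-e^{-2\pi\eta})\,|{\cal F}|^2},\qquad
Z=1-\frac{8\alpha}{3\pi}\frac{q^2}{M^2}\ln\frac{\Lambda}{\bar\varepsilon},
\qquad \bar\varepsilon=\frac{2\varepsilon}{\alpha^2M}.
\end{equation}
The normalization follows from $1-|S_0|^2$ at $V=0$. The factor
$Z=1+\partial\Sigma/\partial E$ is the residue of the free pair. Photon
energies start at $\bar\varepsilon$, because real emission cancels the softer
virtual photons. The initial $D$-wave is negligible, being of relative order
$\delta^6$ at threshold.

Let $D=\partial_r-1/r$, so that $(h_1-E)Df=-f/r^2$. After the mass term linear
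in $\Lambda$ is removed, this identity gives
\begin{equation}\label{acc}
\langle u|\Sigma|f\rangle=\frac{2\alpha^3}{3\pi}\int^\Lambda d\omega\,
\Bigl\langle Du\Bigl|\frac{1}{E-h_1-\omega+i0}\Bigr|\frac{f}{r^2}\Bigr\rangle .
\end{equation}
The right-hand side contains the Coulomb force. At fixed $q\gg\alpha M$ it is
therefore $O(\alpha^2)$, as is the matrix element of $V_S$. To first order in
$\alpha$, the only trace of $V$ in Eq.~(\ref{sigma}) is then $Z$, which
replaces $\beta_\Lambda$ by
\begin{equation}\label{beta}
\beta=\beta_\Lambda-\frac{8\alpha}{3\pi}\ln\frac{\Lambda}{\bar\varepsilon}.
\end{equation}
So $\beta$ is an observable. It is the slope obtained when
$\sigma_\varepsilon$, known to first order in $\alpha$, is represented by
Eqs.~(\ref{z}) and (\ref{sigma}) with $Z=1$ and ${\cal F}=1+zH$. The slope
$\zeta$ is needed only to leading order. There $z=\alpha(s-2M^2)\,a(s)/\sqrt s$,
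with $qa(s)$ the tangent of the strong $\pi^+\pi^-$ phase.

Next we pass to the threshold. There $H=-i\pi$ and
\begin{equation}\label{bessel}
f=\sqrt{r/2}\;J_1(\sqrt{8r}),\qquad g=-\pi\sqrt{2r}\;Y_1(\sqrt{8r}).
\end{equation}
These functions grow as $r^{1/4}$. The radial integrals for $V_S$, and those
in Eq.~(\ref{acc}) at fixed $\omega$, thus converge absolutely at large $r$
and are continuous in $E$. Small $\omega$ probe the classical region
$r\sim\omega^{-2/3}$, which contributes an integrable $O(\omega^{-1/3})$ to the
integrand. The infrared logarithm present at $E\neq0$ multiplies the squared
asymptotic velocity, and $E\ln\bar\varepsilon\to0$. Hence the limits used in
Eq.~(\ref{data}) exist. For the same reasons
$\Phi^0_\infty=4\langle f|V|f\rangle$ and
$\Phi^1_\infty=4\langle g|V|f\rangle$, taken at $E=0$, are the limits of
$\Phi^{0}_n$ and $\Phi^{1}_n$ as $n\to\infty$.

Inserting $W=g+2\pi if$ in Eq.~(\ref{jost}), we get, with relative error
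$O(\delta^4)$,
\begin{equation}\label{yinf}
{\cal F}=\bigl(1+\tfrac12\Phi^1_\infty\bigr)(1-i\pi y_\infty),\qquad
y_\infty=z(0)-\Phi^0_\infty-z(0)\Phi^1_\infty=\frac{\tan\pi\tau}{\pi}.
\end{equation}
It follows that $P=4\pi\,{\rm Im}\,y_\infty/|1-i\pi y_\infty|^2$.
Equation~(\ref{sigma}) gives $P_0$ with the same denominator. Since
$w=(P_0/P)\,{\rm Im}\,\tau$,
\begin{equation}\label{w}
w=\bigl(1-{\rm Re}\,\Phi^1_\infty\bigr)\,J\;{\rm Im}_0z(0),\qquad
J=\frac{{\rm Im}\,\tau}{{\rm Im}\,y_\infty}
=1-\pi^2t^2+\frac{\pi^2w^2}{3}+O(\delta^4).
\end{equation}
The loss of flux by radiative capture, described by ${\rm Im}\,\Phi^0_\infty$,
has dropped out of this combination.

For the level $nS$ we put $y=\tan(\pi\tau_n)/\pi$ and $\nu=n-x$.
Equation~(\ref{H}) becomes $\pi\cot\pi x=\pi\cot\pi\tau_n+\chi(n-x)$. Its
solution is
\[
x=\tau_n-\chi\tau_n^2+(\chi^2+\chi')\tau_n^3
-\Bigl(\chi^3+3\chi\chi'+\frac{\chi''}{2}-\frac{\pi^2\chi}{3}\Bigr)\tau_n^4+\cdots,
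\]
where from now on $\chi$ and its derivatives are taken at $\nu=n$.
Substitution in Eq.~(\ref{nu}) gives the Trueman expansion~\cite{TR} with its
relativistic correction. Up to a real constant,
\begin{equation}\label{E}
-n^3E=\tau_n+c_1\tau_n^2+c_2\tau_n^3+c_3\tau_n^4
-\frac{11\alpha^2}{8n^2}\Bigl[\tau_n+\Bigl(c_1+\frac1n\Bigr)\tau_n^2\Bigr]+\cdots,
\end{equation}
\begin{gather}
c_1=\frac{3}{2n}-\chi,\qquad c_2=\chi^2+\chi'-\frac{3\chi}{n}+\frac{2}{n^2},\nonumber\\
c_3=-\chi^3-3\chi\chi'-\frac{\chi''}{2}+\frac{\pi^2\chi}{3}
+\frac{9\chi^2+6\chi'}{2n}-\frac{6\chi}{n^2}+\frac{5}{2n^3}.\label{c}
\end{gather}

It remains to calculate $\Phi$. For $V_S$ we need
$I=\int_R^\infty W^2r^{-3}dr$ at small $R$. We show that
\begin{equation}\label{I}
I=\frac23H''-\frac43H^3-\frac{H}{\nu^2}+b_0+b_0'E+b_1H+b_2H^2 ,
\end{equation}
where the coefficients $b$ depend only on $R$. Add
$\lambda(\lambda+1)/(2r^2)$ to the Coulomb potential and translate
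$r\to r-\lambda(\lambda+1)/2$. The potential becomes
$-1/r+\lambda^2/(4r^3)+O(\lambda^3)$, so by Eq.~(\ref{jost}) $H$ is changed by
$\lambda^2I/4$. On the other hand, before the translation the decaying
solution is $W_{\nu,\lambda+1/2}(2r/\nu)$. Apart from a factor independent of
$\nu$, the ratio of its $r^{\lambda+1}$ and $r^{-\lambda}$ components is
\[
\nu^{-2\lambda-1}\frac{\Gamma(1+\lambda-\nu)}{\Gamma(-\lambda-\nu)}
=-\exp\Bigl[2\lambda H+\frac{\lambda^3}{3}H''
-\Bigl(\frac{\lambda^2}{2}+\frac{\lambda^3}{3}\Bigr)\frac1{\nu^2}+O(\lambda^4)\Bigr].
\]
The term with $1/\nu^2=-2E$ can be absorbed in the normalization of the two
components. Their sum and difference, suitably rescaled, form a basis that is
regular at $\lambda=0$. In this basis the role of $H$ is played by
\[
\frac1\lambda\tanh\Bigl(\lambda H+\frac{\lambda^3}{6}H''\Bigr)
=H+\lambda^2\Bigl(\frac{H''}{6}-\frac{H^3}{3}\Bigr)+O(\lambda^3).
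\]
After the translation this basis differs from $(f,g)$ by local terms. They
start at $O(\lambda^2)$, since neither description has a term linear in
$\lambda$. Hence $I-\frac23H''+\frac43H^3$ is quadratic in $H$, with
coefficients polynomial in $\nu^{-2}$.

To fix these coefficients, let $\nu\to0$. Then $W\to e^{-r/\nu}$, so that
$I=O(\nu^{-2}\ln\nu)$. Also $H=1/(2\nu)-\ln\nu+O(1)$, which gives
$\frac23H''-\frac43H^3=1/(2\nu^3)+O(\nu^{-2}\ln\nu)$. The excess is cancelled
by $-H/\nu^2$. An energy-dependent coefficient of $H^2$ would leave an
uncancelled term $\nu^{-2j}\ln^2\nu$ with $j\geq1$. Any further energy
dependence of the coefficient of $H$ would leave an odd power $\nu^{-2j-1}$.
The remaining term can then be at most linear in $E$. This proves
Eq.~(\ref{I}).

Near the level, $H=1/\xi+\chi+(\chi'-\pi^2/3)\xi+\cdots$, with
$\xi=\nu-n=-y+O(y^2)$. The contribution of $V_S$ to $\Phi$ is
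$-(7\alpha^3/24\pi)\,I/H^2$. Omitting terms independent of $n$, we find
\begin{equation}\label{phiS}
\Phi_S=\frac{7\alpha^3}{6\pi}\Bigl[\chi
+y\Bigl(\chi^2-\chi'-\frac{1}{4n^2}\Bigr)\Bigr].
\end{equation}
This expression vanishes as $n\to\infty$.

The contribution of $\Sigma$ reduces to two known hydrogenic constants. One is
the Bethe logarithm $\ln k_0(n)$. The other is its correction by a contact
potential~\cite{NN}: $N_n/n^3$ is the constant term in the large-$\Lambda$
expansion of
\begin{equation}\label{N}
\frac23\,{\rm Re}\int_0^\Lambda d\omega\,\omega\;\delta_\pi
\Bigl\langle nS\Bigl|\,p^i\frac{1}{E-h-\omega+i0}\,p^i\Bigr|nS\Bigr\rangle ,
\end{equation}
where $\delta_\pi$ is the first-order change caused by the potential
$\pi\delta^3({\bf r})$. To first order in $y$, our state $u$ is the Coulomb
level perturbed by $-\pi y\,\delta^3({\bf r})$. Its norm is
$\langle u|u\rangle=-\frac14dy/dE=\frac14n^3(1-2c_1y)$. So $\Phi_\Sigma$ equals
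$n^3(1-2c_1y)$ times the expectation value of $\Sigma$ in the normalized
state.

The logarithms of $\Lambda$ in $\Phi_\Sigma$ are local. By dimensions, an
energy-dependent one contains no Coulomb exchange. It comes from the contact
potential in the double commutator
$\langle p^i(h-E)p^i\rangle=\frac12\langle\nabla^2U\rangle$, where $U$ is the
total potential. The energy-dependent part of $\nabla^2|\psi|^2$ is
$-4E|\psi|^2$. The double commutator therefore receives $2yE/n^3$, with
$E=-1/(2n^2)$, and
\begin{gather}
{\rm Re}\,\Phi^0_{\Sigma}=\frac{4\alpha^3}{3\pi}\ln\frac{2\Lambda}{k_0(n)},\qquad
{\rm Re}\,\Phi^1_{\Sigma}=-\frac{\alpha^3}{\pi}
\Bigl[B_n+\frac{2}{3n^2}\ln\Lambda+\ell(\Lambda)\Bigr],\nonumber\\
B_n=N_n-\frac83\,c_1\ln\frac{k_0(n)}{2}.\label{phiU}
\end{gather}
The function $\ell=-\frac23\ln^2\Lambda+{\rm const}\cdot\ln\Lambda$ does not
depend on $n$. The threshold constants $\ln k_0(\infty)$ and
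$N_\infty=B_\infty$ are given by the integral (\ref{acc}) with the functions
(\ref{bessel}). In particular, $-N_\infty$ is the constant term of
$\frac83{\rm Re}\int_0^\Lambda d\omega\,
\langle Dg|(-h_1-\omega+i0)^{-1}|f/r^2\rangle$.

We now subtract Eq.~(\ref{yinf}) from Eq.~(\ref{pole}). Only the finite
differences $\varphi_j={\rm Re}(\Phi^j_n-\Phi^j_\infty)$ are needed, because
the imaginary parts of $\Phi^j_n$ describe radiative transitions. These, like
annihilation into photons, are $O(\alpha^3)$ in $\tau_n$ and mix with the
$\pi^0\pi^0$ term only at relative order $\delta^{9/2}$. At the pole,
$q^2/M^2$ has the real part $-(\alpha^2/4n^2)(1+2t/n)$ and the imaginary part
$-\alpha^2w/(2n^3)$. The factor $J$ is the same as at threshold up to
$O(\delta^4)$. Using Eqs.~(\ref{z}) and (\ref{w}), we find for the real part
of $\tau_n$ and for the $\pi^0\pi^0$ share of its imaginary part
\begin{align}
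t_n&=t-\frac{\zeta\alpha^2}{4n^2}-\varphi_0,\nonumber\\
w_n&=w\,\frac{p_n^*}{\sqrt\Delta}\Bigl[1-\frac{\beta_\Lambda\alpha^2}{4n^2}
\Bigl(1+\frac{2t}{n}\Bigr)-\frac{\zeta\alpha^2}{2n^3}-\varphi_1\Bigr].\label{tw}
\end{align}
The decay momentum follows from Eq.~(\ref{nu}):
\begin{equation}\label{pn}
p_n^{*2}=\Delta-\frac{\alpha^2M^2}{4}\Bigl[\frac{1}{(n-t+\chi t^2)^2}
-\frac{3\alpha^2}{4n^4}\Bigr].
\end{equation}

The width is $\Gamma_n=-\alpha^2M\,{\rm Im}\,E$, with $\tau_n=t_n+iw_n$
inserted in Eq.~(\ref{E}). The terms (\ref{phiS}) and (\ref{phiU}) enter in
the combination $-\varphi_1-2c_1\varphi_0$. The cutoff $\Lambda$ cancels
between $\varphi_1$ and Eq.~(\ref{beta}). The final result, for any fixed $n$,
is
\begin{align}
\Gamma_n={}&\frac{\alpha^2M}{n^3}\,\frac{p_n^*}{\sqrt\Delta}\;w\,\biggl\{1
+\underbrace{2c_1t}_{\rm first~order}
+\underbrace{3c_2t^2-\frac{\alpha^2}{n^2}\Bigl(\frac{11}{8}+\frac\beta4\Bigr)}_{\rm second~order}
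\nonumber\\[1mm]
&+\underbrace{4c_3t^3-c_2w^2-\frac{\alpha^2}{n^2}\Bigl(c_1+\frac1n\Bigr)
\Bigl[\Bigl(\frac{11}{4}+\frac\beta2\Bigr)t+\frac\zeta2\Bigr]}_{\rm third~order:~rescattering}
+\underbrace{\frac{\alpha^3}{\pi}\Bigl(\frac76c_2-\frac{49}{24n^2}\Bigr)}_{\rm soft~photons}
\nonumber\\[1mm]
&+\underbrace{\frac{\alpha^3}{\pi}\Bigl[N_n-N_\infty-\frac83c_1\ln\frac{k_0(\infty)}{2}
+\frac{2}{3n^2}\ln\frac{2\varepsilon}{\alpha^2M}\Bigr]}_{\rm radiation~photons}
+\,O(\delta^{7/2})\biggr\}.\label{final}
\end{align}
Here $t$ and $w$ are the threshold data (\ref{data}), the $c_j$ are given in
Eq.~(\ref{c}), and $p_n^*$ in Eq.~(\ref{pn}). The resolution $\varepsilon$ is
the one at which $\beta$ is defined, and the dependence on it cancels. No
off-shell quantity and no subtraction constant remains. In the ratio of two
widths, $N_\infty$ and the prefactor $w$ drop out as well.

The formula can be checked against four known results.\\
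\hspace*{.5cm}1. For $\eta\ll1$ one has
${\rm Re}\,H\simeq\ln(2q/M)-\ln\alpha-\gamma$. The amplitude ${\cal A}$ is
defined by discarding $\ln(2q/M)$ and taking the real part. With
$t=\alpha(2a_0+a_2)/3$, Eq.~(\ref{sigma}) then gives, to first order,
\[
w=\frac{2\alpha\sqrt\Delta}{9M}\,{\cal A}^2\Bigl[1+\frac{\Delta}{9M^2}(a_0+2a_2)^2
-2t(\ln\alpha+\gamma)\Bigr].
\]
Since $c_1=1+\gamma$ for $n=1$, Eq.~(\ref{nlo}) is recovered.\\
\hspace*{.5cm}2. For a fermion pair annihilating through a vector current,
${\rm Im}\,z\propto(1-q^2/3M^2)(1+q^2/M^2)$, so $\beta=2/3$. The explicit
coefficient of $\alpha^2/n^2$ becomes $-37/24$. This is the abelian value
$-15/8+1/3$ of Ref.~\cite{BKS}.\\
\hspace*{.5cm}3. The soft-photon term reproduces the $n$-dependence of the
$C_F^3$ part of Eqs.~(32) and (33) of Ref.~\cite{BKS}, up to a multiple of
$c_1$ that is absorbed in $t$. That result was obtained in dimensional
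regularization.\\
\hspace*{.5cm}4. The double logarithms that cancel between the level and the
threshold are $(\alpha^3/\pi)(\frac76\ln^2R-\frac23\ln^2\Lambda)$. For
$R\sim\alpha$ and $\Lambda\sim\alpha^{-2}$ their sum is
$-(3\alpha^3/2\pi)\ln^2\alpha$, as in positronium~\cite{KA}.

To estimate the size of the terms we use $N_1=17.85567$~\cite{NN} and
$\ln k_0(\infty)=2.72265$~\cite{JM}. We have not evaluated the integral for
$N_\infty$. The published $N_n$ give $B_n=7.637$, $7.648$, $7.658$, $7.666$,
$7.672$ for $n=4,\dots,8$. Extrapolation with a term $(A\ln n+B)/n^2$ suggests
$N_\infty\approx7.71$, and an error of $0.01$ in this value changes the width
by one part in $10^9$. The scattering lengths $a_0=0.220$ and
$a_2=-0.0444$~\cite{CGL} give $t\approx9.6\cdot10^{-4}$ and
$w\approx3\cdot10^{-5}$. The tree-level chiral amplitudes give $\beta=19/6$
and $\zeta=2t$. We assign this $\beta$ to the formal value $\varepsilon=M$, at
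which it contains no large logarithm. For the ground state, the five marked
terms in Eq.~(\ref{final}) are then
\[
+3.0\cdot10^{-3},\qquad -1.1\cdot10^{-4},\qquad -6.9\cdot10^{-7},\qquad
+0.9\cdot10^{-7},\qquad +1.1\cdot10^{-6}.
\]
Radiation photons give the largest third-order term.

These numbers show the accuracy of the relation between the width and the
scattering data. They are not a sharper prediction of the lifetime from
$a_0-a_2$. Such a prediction would also need the chiral expansion of $w$, $t$
and $\beta$ to the corresponding order, and the electron loops. The latter
change the width by about $0.3\%$~\cite{VP} and must be added to
Eq.~(\ref{final}) separately. Neither this expansion nor the interference of
electron loops with the higher-order terms has been calculated here.

\end{document}
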